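\documentclass[aps,prb,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\E}{\mathcal{E}}
\begin{document}

\title{Spin Relaxation and Diffusion in a Band Tail beyond the Strong Collision Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the spin polarization of a carrier hopping with Miller-Abrahams rates through an exponential band tail of width $k_BT_0$ on the cubic lattice. Site energies, local fields and spin-orbit rotations are all frozen, so every correlation caused by repeated visits is retained. The result is a closed formula, exact in the limit of weak spin interactions, whose coefficients are properties of the resistor network. For $g$-factor and hyperfine dephasing at $T<T_0$, it shows that the strong collision approximation is asymptotically exact. For spin-orbit rotations of size $\gamma$, that approximation gives the wrong coefficient above $T_0/4$ and the wrong power of $\gamma$ below it. There, rare loops of four deep sites control the relaxation. The spin lifetime then scales as $\gamma^{-8}$ instead of $\gamma^{-2T_0/T}$, and the spin diffusion length as $\gamma^{-4T/T_0}$ instead of $\gamma^{-1}$.
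\end{abstract}
\maketitle

\section{Introduction}

Carriers in amorphous and organic semiconductors move by hopping between localized states. Their spins precess in local fields while they wait, and are rotated by spin-orbit coupling (SOC) when they hop. Harmon and Flatt\'e\cite{HF13,HF14} summed these rotations within continuous-time random walk theory. The summation requires the \emph{strong collision approximation}, in which wait-times and fields are drawn afresh at every hop. This defines their Multiple Trapping model. They also simulated a Multiple Hopping model, in which the disorder is frozen. At strong disorder the two models agreed for dephasing by inhomogeneous $g$-factors (the $\delta g$ mechanism) but differed greatly for SOC. An analytic theory of the correlated problem was left open.\cite{HF14}

Several parts of that problem have been studied. Returns to visited sites accelerate hyperfine relaxation on regular lattices of low dimension.\cite{RR,MD} Heavy-tailed wait-times have been treated for uncorrelated hops.\cite{Yue} Shumilin and Kabanov\cite{SK} derived kinetic equations with frozen bond rotations and analyzed hyperfine relaxation under positional disorder. Closest to the present work, Lyubinskiy, Dmitriev and Kachorovskii\cite{LDK} observed that a return hop undoes the quasiclassical spin-orbit rotation, and that rare compact groups of impurities can dominate the relaxation. Their results are order-of-magnitude estimates for an impurity band. For the motion of the charge alone, frozen trap models in three dimensions are known to converge to fractional kinetics.\cite{BC,Barlow,Mourrat} We know of no exact result for the spin in the Multiple Hopping model.

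In this article we solve that model in the limit of weak spin interactions. The method is to average the kinetic equation against a test field adapted to the disorder, and to compute the absorption of spin by each rare defect from its conductance to infinity. The idea comes from homogenization theory.\cite{CM,PV} The new difficulties are that the defects rotate the spin, and that the mean bond conductance is infinite for $T\le T_0/2$.

The results are arranged as follows. Section~\ref{sec:theory} gives the polarization function, Eq.~(\ref{main}), which replaces the strong collision formula of Ref.~\onlinecite{HF14}, and derives it apart from the spin-orbit term. Section~\ref{sec:dg} shows that correlations drop out of the $\delta g$ and hyperfine mechanisms. Section~\ref{sec:soc} evaluates the spin-orbit term and finds a change of mechanism at $T_0/4$. Section~\ref{sec:diff} extends the formula to spin diffusion. Section~\ref{sec:am} discusses amorphous semiconductors and the limits of the theory.

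\section{Theory}\label{sec:theory}

\subsection{Multiple Hopping Model}

The sites $x$ form an infinite cubic lattice. Lengths are measured in lattice spacings and times in units of the inverse attempt rate $1/k_0$. The energies $\varepsilon_x<0$ are independent, with density proportional to $e^{\varepsilon/k_BT_0}$. We call $\tau_x=e^{-\varepsilon_x/k_BT}$ the \emph{depth} of a site, so that
\begin{equation}
\mathrm{Prob}(\tau_x>\theta)=\theta^{-\alpha}\quad(\theta\ge1),\qquad \alpha=T/T_0 .
\end{equation}
The Miller-Abrahams rates\cite{MA} between nearest neighbors, and the corresponding conductances, are
\begin{equation}
k_{xy}=\min(1,\tau_y/\tau_x),\qquad c_{xy}=\tau_xk_{xy}=\min(\tau_x,\tau_y)\ge1 .
\end{equation}

At site $x$ the spin precesses with angular velocity $\bm w_x/t_0$, where $t_0$ is a long time. The $\bm w_x$ are independent and identically distributed, with $\av{|\bm w|}<\infty$. We write $\Omega_x\bm v=\bm w_x\times\bm v$. A hop from $y$ to $x$ rotates the spin by
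\begin{equation}
R_{xy}=\exp(\gamma\,\bm\eta_{xy}\times),\qquad \bm\eta_{yx}=-\bm\eta_{xy},
\end{equation}
with one independent standard Gaussian vector $\bm\eta_b$ for each bond $b$. Thus $\av R=1-\gamma^2+O(\gamma^4)$, as in Ref.~\onlinecite{HF14}, and the reverse hop gives the inverse rotation.\cite{SK} The families $\tau$, $\bm w$ and $\bm\eta$ are mutually independent and fixed in time. Angular brackets denote the average over them.

The carrier is injected at the origin, regardless of the energy there. If $W_t$ is the total rotation up to time $t$, the polarization matrix $\hat P(t)$ is the average of $W_t$ over trajectories and disorder. Intra-site relaxation at rate $\Gamma$ would only multiply $\hat P$ by $e^{-\Gamma t}$.

\subsection{The Polarization Function}

The answer involves three properties of the spinless network $c_{xy}$. In each of them potentials are taken to vanish at infinity.
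\begin{enumerate}
\item Let $A$ be a site or a plaquette (an elementary square), and set $\tau=\infty$ on $A$. Then $C_A$ is the conductance from $A$ to infinity. We write $C_0$ and $C_\square$ for the two cases.
\item Let $r_b$ be the effective resistance between the ends of bond $b$, and $r_b'$ its value when $b$ is removed. The conductance of $b$ in series with the rest of the network is
\begin{equation}
K_b=c_b(1-c_br_b)=(1/c_b+r'_b)^{-1}.
\end{equation}
\item Let $c_\square=(\sum_{b\in\square}1/c_b)^{-1}$ be the series conductance around a plaquette, and let $\beta=\mathrm{Prob}(c_\square>1)$. Rescaling the four depths gives $\mathrm{Prob}(c_\square>\theta)=\beta\theta^{-4\alpha}$ for $\theta\ge1$.
\end{enumerate}
Let $\bm\Theta$ be the oriented sum of the four $\bm\eta_b$ around a plaquette. It is a Gaussian vector with variance 4 per component. Define
\begin{equation}\label{Lambda}
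B=\frac{\pi\alpha}{\sin\pi\alpha}\av{C_0^{1-\alpha}},\qquad
\Lambda=\begin{cases}
6\av{K}\,\gamma^2, & \alpha>1/4,\\[3pt]
24\beta\,\gamma^2\ln\gamma^{-2}, & \alpha=1/4,\\[3pt]
\dfrac{8\pi\alpha\beta}{\sin4\pi\alpha}\av{|\bm\Theta|^{8\alpha}}\av{C_\square^{1-4\alpha}}\,\gamma^{8\alpha}, & \alpha<1/4 .
\end{cases}
\end{equation}

Our main result is the following. \emph{Fix $0<\alpha<1$. Let $t_0\to\infty$ and $\gamma\to0$ so that $t_0^\alpha\Lambda/B\to\lambda$, with $0\le\lambda<\infty$. Then $\hat P(t_0t)$ converges, uniformly on compact intervals of $t>0$, to the function whose Laplace transform is}
\begin{equation}\label{main}
\boxed{\;\tilde P(s)=\av{(s-\Omega)^{\alpha-1}}\,\big[\lambda+\av{(s-\Omega)^{\alpha}}\big]^{-1}.\;}
\end{equation}

For comparison, the strong collision formula\cite{HF14} is $\av{\tilde\Phi(s-\Omega)}[1-(1-\gamma^2)\av{\tilde\psi(s-\Omega)}]^{-1}$. Here $\psi$ is the wait-time distribution, $\Phi$ is the survival probability, and $s\tilde\Phi=1-\tilde\psi\simeq B_{\rm MT}s^\alpha$ at small $s$. In the same limit it takes the form (\ref{main}), but with
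\begin{equation}\label{MT}
B_{\rm MT}=\pi\alpha/\sin\pi\alpha,\qquad \Lambda_{\rm MT}=\gamma^2 .
\end{equation}

In the derivation $s>0$ is fixed, and $\rho=t_0^{-\alpha}$ is the density of traps deeper than $t_0$. Two cutoffs $M$ and $N$ will be used. We first let $t_0\to\infty$ along a sequence, then $N\to\infty$, and last $M\to\infty$. The sign $\lesssim$ allows a constant independent of $t_0$, $\gamma$, $M$ and $N$, while $\lesssim_M$ allows dependence on $M$. Note that $\gamma^2+\gamma^{8\alpha}\lesssim\Lambda\lesssim\rho$.

\subsection{Spin Balance}

Fix a unit vector $\bm e$. In a given sample, let $\bm u_x(t)$ be the average of $W_t^T\bm e$ over trajectories starting at $x$. It obeys the backward equation
\begin{equation}\label{back}
\dot{\bm u}_x=-\sum_yk_{xy}D_{xy}\bm u-\Omega_x\bm u_x/t_0,\qquad D_{xy}\bm u\equiv\bm u_x-R_{xy}\bm u_y .
\end{equation}
The transform $\bm m_x=s\int_0^\infty e^{-st}\bm u_x(t_0t)\,dt$ satisfies $|\bm m_x|\le1$ and
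\begin{equation}\label{net}
\sum_yc_{xy}D_{xy}\bm m=z_x(s\bm e-Y_x\bm m_x),\qquad z_x=\tau_x/t_0,\quad Y_x=s+\Omega_x .
\end{equation}
Passing to a subsequence, we may assume $\av{\bm m_0}\to\bm\mu$. The task is to find $\bm\mu$.

\emph{Clusters.} Choose $\theta_0$ with $\theta_0^{-\alpha}\le1/100$. A \emph{cluster} is a connected component of the sites with $\tau>\theta_0$, and every other site counts as a cluster by itself. Bonds between different clusters are called \emph{outer} and have $c\le\theta_0$. Let $\nu$ be the size of the cluster at the origin, and $\tau^{(j)}$ its $j$th largest depth (zero if $j>\nu$). At most $17^n$ connected sets of $n$ sites contain the origin, so $\nu$ has an exponential tail. Given the shape of a deep cluster, its depths are independent with tail $(\theta_0/\theta)^\alpha$. A union bound therefore gives, for fixed $j,p$ and all $\theta_i\ge1$,
\begin{equation}\label{cl}
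\av{\nu^p;\ \tau^{(1)}>\theta_1,\dots,\tau^{(j)}>\theta_j}\lesssim(\theta_1\cdots\theta_j)^{-\alpha}.
\end{equation}
The semicolon restricts the average to the stated event.

In each cluster take a spanning tree of maximal total conductance, breaking ties by a fixed translation-invariant rule. Root it at the deepest site. A bond of the cluster outside the tree is a weakest bond of the cycle it closes. That cycle has at least four sites, so
\begin{equation}\label{q}
c_b\le q\equiv\tau^{(4)}\qquad\text{for non-tree bonds of a cluster.}
\end{equation}
This inequality is the origin of the temperature $T_0/4$.

It also shows that the constants in Eq.~(\ref{Lambda}) are finite. If $b$ is not a tree bond, $K_b\le c_b\le\theta_0+q$. If it is, removing it splits the tree, and placing one part at unit potential gives $K_b\le1/r_b'\le6\nu(\theta_0+q)$. Hence $\av K<\infty$ for $\alpha>1/4$. Placing $A$ and the adjoining clusters at unit potential shows that $C_A$ has all moments. Comparison with the uniform lattice gives $K_b\ge2/3$ and $C_A>0$.

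\emph{Test field.} Fix a second unit vector $\bm a$. Define $\bm\xi$ to equal $\bm a$ at every root and to satisfy $D_b\bm\xi=0$ on every tree bond. Then $|\bm\xi_x|=1$. For any bond $b=(x,y)$, the mean of $|D_b\bm\xi|^2$ over the rotations is $\lesssim\gamma^2(\nu_x+\nu_y)^2$.

Call a cluster \emph{regular} if $\tau^{(1)}\le Mt_0$ and $q\le M/\gamma^2$, and let $\chi_x$ be the indicator that $x$ lies in one. By Eq.~(\ref{cl}), $\av{1-\chi}\lesssim M^{-\alpha}\rho$. For stationary fields, meaning functions of the sample as seen from $x$, put
\begin{equation}
\E(\bm f,\bm g)=\sum_b\av{\chi_x\chi_y\,c_b\,D_b\bm f\cdot D_b\bm g},
\end{equation}
where $b=(x,y)$ runs over the three bond directions. Multiply Eq.~(\ref{net}) by $\chi_x\bm f_x$, with $|\bm f|\le2$, and average. Conductances at regular sites are bounded, so all terms are integrable. A bond from a regular to an irregular site is outer and carries a current of at most $2\theta_0$. We obtain the balance equation
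\begin{equation}\label{bal}
\E(\bm f,\bm m)=\av{\chi_0z_0\,\bm f_0\cdot(s\bm e-Y_0\bm m_0)}+O(M^{-\alpha}\rho).
\end{equation}

The right side is $\lesssim_M\rho$, because $\av{z;z\le M}\lesssim M^{1-\alpha}\rho$. Equations~(\ref{cl}) and (\ref{q}) give
\begin{equation}\label{Exi}
\E(\bm\xi,\bm\xi)\lesssim\gamma^2\av{\nu^2(1+q);q\le M/\gamma^2}\lesssim\gamma^2\Big(1+\int_1^{M/\gamma^2}\theta^{-4\alpha}d\theta\Big)\lesssim_M\Lambda .
\end{equation}
Choosing $\bm f=\bm m-\bm\xi$ and using the Schwarz inequality, we find
\begin{equation}\label{Em}
\E(\bm m,\bm m)\lesssim_M\rho .
\end{equation}

This bound has two consequences. First, a set of bonds whose share of $\E(\bm\xi,\bm\xi)$ is at most $\delta\rho$ contributes $\lesssim_M\sqrt\delta\,\rho$ to $\E(\bm\xi,\bm m)$. We call such bonds \emph{negligible} if $\delta\to0$ before $M\to\infty$.

Second, taking $M=1$ and restoring the irregular sites gives, for every bond,
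\begin{equation}\label{slow}
\av{|D_b\bm m|^2}+\av{|\bm m_x-\bm m_y|^2}\lesssim\rho .
\end{equation}
Thus $\bm m_x-\bm m_0\to0$ in probability for each fixed $x$. Let $F$ be an integrable function of $(\tau,\bm w,\bm\eta)$ that does not depend on $t_0$ or $\gamma$. By translation invariance, $F$ may be replaced in $\av{F\bm m_0}$ by its spatial mean over any fixed box, at a cost $o(1)$. The ergodic theorem then gives the decoupling rule
\begin{equation}\label{dec}
\av{F\bm m_0}\to\av F\bm\mu .
\end{equation}

\subsection{Response to a Deep Defect}

We use the Sobolev inequality on $\mathbb Z^3$. Since $c_b\ge1$ and $\big||\bm v_x|-|\bm v_y|\big|\le|D_b\bm v|$, it implies, for fields vanishing at infinity,
\begin{equation}\label{sob}
\|\bm v\|_6^2\lesssim\sum_{\text{all }b}|D_b\bm v|^2\le\sum_{\text{all }b}c_b|D_b\bm v|^2,\qquad \|\bm v\|_6^6\equiv\sum_x|\bm v_x|^6 .
\end{equation}
If a bounded $\bm v$ solves Eq.~(\ref{net}) with $\bm e=0$ outside a finite set, then there $|\bm v_x|\le(1+s/6t_0)^{-1}\max_{y\sim x}|\bm v_y|$. Such a field decays exponentially, while the depths almost surely grow at most polynomially with distance. Summation by parts is therefore allowed.

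Take a sample with solution $\bm m$. Replace the depths on a site or plaquette $A$ by values that diverge with $t_0$, and call the new solution $\bm m^\dagger$. Suppose that the values of $\bm m^\dagger$ on $A$ differ from a common value $\bm m_A^\dagger$ by $o(1)$. We claim that the current leaving $A$ is
\begin{equation}\label{resp}
\bm J_A\equiv\sum_{x\in A,\,y\notin A}c^\dagger_{xy}D_{xy}\bm m^\dagger=C_A(\bm m_A^\dagger-\bm m_0)+o(1).
\end{equation}
The error tends to zero in probability, uniformly in the replaced depths.

To see this, pass to a subsequence on which $\bm m_x-\bm m_0\to0$ almost surely for every $x$. Fix such a sample and any choice of replaced depths. Outside $A$, the difference $\bm v=\bm m^\dagger-\bm m$ solves the homogeneous equation, apart from sources $(c-c^\dagger)D\bm m\to0$ at the neighbors of $A$. Multiply by $\bm v$ and sum over sites outside $A$. Since $|\bm v|\le2$, $c^\dagger_{xy}\le\tau_y$ and $\bm v\cdot Y\bm v\ge0$, the sum $\sum|D_b\bm v|^2$ stays bounded. So does $\|\bm v\|_6$.

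Every pointwise limit of $\bm v$ therefore vanishes at infinity and is constant on $A$. It obeys Kirchhoff's law outside $A$, because $R\to1$ and $z\to0$ at each fixed place. By the maximum principle it is $\lim(\bm m_A^\dagger-\bm m_0)$ times the unit potential that defines $C_A$. This proves Eq.~(\ref{resp}).

We now evaluate the right side of Eq.~(\ref{bal}) for $\bm f=\bm\xi$. Sites with $z_0<1/N$ contribute $\lesssim N^{\alpha-1}\rho$. On $1/N\le z_0\le M$ the distribution of $z_0$ is $\rho\alpha z^{-\alpha-1}dz$. Given such a $z_0$, the origin is the root of a regular cluster with probability tending to one. By Eq.~(\ref{net}), $\bm J_0=z(s\bm e-Y_0\bm m_0^\dagger)$. Combining this with Eq.~(\ref{resp}) yields
\begin{equation}
\bm J_0=z(1+zY_0/C_0)^{-1}(s\bm e-Y_0\bm m_0)+o(1).
\end{equation}
These terms are $\lesssim_M1+|\bm w_0|$, so we may average with the rule (\ref{dec}). The cutoffs are then removed using
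\[
\int_0^\infty\alpha z^{-\alpha}(1+zY/C)^{-1}dz=\frac{\pi\alpha}{\sin\pi\alpha}C^{1-\alpha}Y^{\alpha-1},
\]
which holds because $Y$ is normal with eigenvalues $s$ and $s\pm i|\bm w|$. Since $C_0$ and $Y_0$ are independent,
\begin{equation}\label{trap}
\rho^{-1}\av{\chi_0z_0\bm\xi_0\cdot(s\bm e-Y_0\bm m_0)}\to B\,\bm a\cdot\big[s\av{Y^{\alpha-1}}\bm e-\av{Y^\alpha}\bm\mu\big].
\end{equation}

For the left side of Eq.~(\ref{bal}) we need
\begin{equation}\label{lhs}
\rho^{-1}\E(\bm\xi,\bm m)\to B\lambda\,\bm a\cdot\bm\mu .
\end{equation}
When $\lambda=0$ this follows from Eqs.~(\ref{Exi}) and (\ref{Em}). For $\lambda>0$ it is derived in Sec.~\ref{sec:soc}. As $\bm a$ is arbitrary, $[\lambda+\av{Y^\alpha}]\bm\mu=s\av{Y^{\alpha-1}}\bm e$. The matrix on the left has a positive definite symmetric part, so $\bm\mu$ is unique. Transposition gives Eq.~(\ref{main}) for the limit of the Laplace transforms.

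\subsection{Return to the Time Domain}\label{sec:time}

To obtain convergence at fixed $t$ we must exclude rapid variations of $\hat P(t_0t)$. Let $\mathcal D$ be the set of sites with $\tau>\delta t_0$ whose six neighbors all have $\tau\le2$. Let $g_x$ be the probability that a carrier starting at $x$ avoids $\mathcal D$ for an independent exponential time of mean $t_0$. Then $g=0$ on $\mathcal D$, and elsewhere $\sum_yc_{xy}(g_x-g_y)=z_x(1-g_x)$. Multiplying by $\chi_xg_x$ with $M=1$, as before, gives $\av{(g_x-g_y)^2}\lesssim\rho$ uniformly in $\delta$.

A cube of volume $\delta^{\alpha/2}/\rho$ around the origin meets $\mathcal D$, except with probability at most $\exp(-\mathrm{const}\,\delta^{-\alpha/2})$. The effective resistance between two sites of a three-dimensional cube of unit resistors is bounded independently of its size.\cite{LP} When the cube meets $\mathcal D$, it follows that $g_0^2\lesssim\sum_{\rm cube}(g_x-g_y)^2$. Hence $\limsup\av{g_0}\le h(\delta)$, where $h(\delta)\to0$ as $\delta\to0$. The probability of avoiding $\mathcal D$ up to time $t_0t$ is at most $\av{g_0}/(1-e^{-t})$.

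On $\mathcal D$, Eq.~(\ref{back}) gives $t_0|\dot{\bm u}_x|\le24/\delta+|\bm w_x|$. The path of the charge does not depend on the fields. The Markov property at the first visit to $\mathcal D$ therefore gives, for $t'>t$,
\begin{equation}
\|\hat P(t_0t')-\hat P(t_0t)\|\le\big(24/\delta+\av{|\bm w|}\big)(t'-t)+\frac{2h(\delta)+o(1)}{1-e^{-t}} .
\end{equation}
The functions are thus bounded and asymptotically equicontinuous on $t>0$. The Arzel\`a-Ascoli theorem and the uniqueness of Laplace transforms give the stated convergence.

\section{The $\delta g$ and Hyperfine Mechanisms}\label{sec:dg}

Without SOC we have $\lambda=0$, and $B$ disappears from Eq.~(\ref{main}). This constant is the only trace of the network. The Multiple Hopping and Multiple Trapping models therefore have the same limiting polarization function, for every $T<T_0$ and every field distribution with $\av{|\bm w|}<\infty$. This accounts for the agreement seen in the simulations of Ref.~\onlinecite{HF14}. It holds at all scaled times, and also for noncommuting hyperfine fields.

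For the $\delta g$ mechanism, work in the rotating frame and let the precession frequency be Gaussian with width $1/t_0=\Delta g\,\mu_BB_0/\hbar$. The transverse polarization is a ratio of parabolic cylinder functions,
\begin{equation}
\tilde P_\perp(s)=\frac{\av{(s-iw)^{\alpha-1}}}{\av{(s-iw)^\alpha}}=\frac{D_{\alpha-1}(s)}{D_\alpha(s)} .
\end{equation}
It does not depend on $k_0$, and as $\alpha\to0$ it reduces to the static Gaussian decay. For uncorrelated walks this is the known law of time averages.\cite{RB} Here it has been derived with frozen energies and fields.

\section{Spin-Orbit Spin Relaxation}\label{sec:soc}

We now establish Eq.~(\ref{lhs}) for $\lambda>0$, where $\rho$ and $\Lambda$ are comparable.

\subsection{Relaxation by Typical Bonds: $T>T_0/4$}

Take $N>\theta_0$ and reset $\bm\xi=\bm a$ throughout every cluster with $\tau^{(1)}\le N$. Equation~(\ref{trap}) is unaffected, since it used only $|\bm\xi|=1$ and the values at deep roots. Bonds touching a cluster with $\tau^{(1)}>N$ have a share
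\[
\lesssim\gamma^2\av{(\nu_x+\nu_y)^2(1+q_x);\tau_x^{(1)}>N}
\]
of $\E(\bm\xi,\bm\xi)$. The unrestricted average is finite for $\alpha>1/4$, so these bonds are negligible. Each remaining bond $b=(x,y)$ has $c_b\le N$, lies between regular sites for large $t_0$, and contributes $c_b(1-R_b)\bm a\cdot D_b\bm m$.

Let $\bm m'$ be the solution with $\bm\eta_b$ set to zero. The difference $\bm v=\bm m-\bm m'$ solves the homogeneous equation except for sources $c_b(R_b-1)\bm m_y'$ at $x$ and $c_b(R_b^T-1)\bm m_x'$ at $y$. Multiplying by $\bm v$ and using Eq.~(\ref{sob}) gives $\|\bm v\|_6\lesssim N\gamma|\bm\eta_b|$.

As in the proof of Eq.~(\ref{resp}), every limit of $\bm v/\gamma$ is fixed by the maximum principle. It is the potential of a current $c_b\,\bm\eta_b\times\bm m_0$ entering at $x$ and leaving at $y$. Hence $\bm v_x-\bm v_y=\gamma c_br_b\,\bm\eta_b\times\bm m_0+o(\gamma)$, and
\begin{equation}
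D_b\bm m=(\bm m_x'-\bm m'_y)-\gamma(1-c_br_b)\,\bm\eta_b\times\bm m_0+o(\gamma).
\end{equation}
The remainder is $\lesssim N\gamma|\bm\eta_b|$, so dominated convergence applies.

The first term is independent of $\bm\eta_b$ and tends to zero in probability. Since $\av{1-R_b}=O(\gamma^2)$, it contributes $o(\gamma^2)$. The second contributes $\gamma^2K_b(\bm\eta_b\times\bm a)\cdot(\bm\eta_b\times\bm m_0)$ to leading order. By Eq.~(\ref{dec}), and after $N\to\infty$, its average is $2\gamma^2\av K\,\bm a\cdot\bm\mu$. There are three bonds per site, which proves Eq.~(\ref{lhs}) with $\Lambda=6\av K\gamma^2$.

\subsection{Relaxation by Rare Loops: $T\le T_0/4$}

Now $\gamma^2=o(\rho)$. Put $Q=\sqrt{\ln(1/\gamma)}$, so that $\gamma^2Q=o(\rho)$ as well. Tree bonds contribute nothing. Outer bonds, and other bonds with $c_b\le Q$, are negligible. By Eq.~(\ref{cl}), the non-tree bonds of regular clusters with $\tau^{(5)}>N$ or $\tau^{(1)}>Nq$ have a share
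\[
\lesssim\gamma^2N^{-\alpha}\Big(1+\int_1^{M/\gamma^2}\theta^{-4\alpha}d\theta\Big)\lesssim_MN^{-\alpha}\rho ,
\]
so they are negligible too.

Each remaining bond closes a cycle of sites deeper than $Q>N$, in a cluster that has only four such sites. The cycle is therefore a plaquette. Its depths satisfy
\begin{equation}\label{window}
Q<q\le M/\gamma^2,\qquad \tau^{(1)}\le Nq,
\end{equation}
and every other site of the cluster has $\tau\le N$. The last condition defines an event $\mathcal G_N$ that involves only depths outside the plaquette, and its probability tends to one with $N$. Since $t_0\gtrsim\gamma^{-7}$, the plaquette sites have $z\lesssim NM\gamma^5$. In particular, Eq.~(\ref{window}) and $\mathcal G_N$ make the cluster regular.

Label the sites $1,\dots,4$ so that $(4,1)$ is the non-tree bond, and call the solution in this sample $\bm m^\dagger$. Rotate the spin axes at sites $2,3,4$ to make the other three bond rotations trivial. The last bond then carries
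\[
U=R_{12}R_{23}R_{34}R_{41}=1+\gamma\,\bm\Theta\times{}+O(\gamma^2).
\]
Here and below the error terms contain powers of the four $|\bm\eta_b|$, which are Gaussian and independent of the depths. Let $\bm j_k$ be the current from site $k$ to the next site around the loop. Let $\bm\ell_k$ be the current leaving the plaquette at $k$, minus the right side of Eq.~(\ref{net}) there. Adding the potential drops, and using Eq.~(\ref{net}) at each site, gives
\begin{equation}
\sum_k\frac{\bm j_k}{c_k}=(1-U)\bm m^\dagger_1,\qquad \bm j_k-\bm j_{k-1}=-\bm\ell_k\ \ (k=2,3,4),\qquad \bm j_1-U^T\bm j_4=-\bm\ell_1 .
\end{equation}
With $\ell=\sum_k|\bm\ell_k|$, it follows that
\begin{equation}\label{loop}
\bm j_k=c_\square(1-U)\bm m^\dagger_1+O(\ell),\qquad \sum_k\bm\ell_k=-(1-U)^T\bm j_4 .
\end{equation}

The contribution of the non-tree bond to $\E(\bm\xi,\bm m)$ is $(1-U)\bm\xi_1\cdot\bm j_4$. It equals
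\begin{equation}\label{T}
\bm a\cdot Z\bm m^\dagger_1+O(\gamma\ell+\gamma^3c_\square),\qquad Z=\gamma^2c_\square|\bm\Theta|^2\,\Pi ,
\end{equation}
where $\Pi$ projects on the plane perpendicular to $\bm\Theta$. Bonds leaving the plaquette have $c\le N$. By Eq.~(\ref{slow}), the first error therefore averages to $\lesssim_MN(\gamma\sqrt\rho+\gamma^6)=o(\rho)$. The second averages to $\lesssim_M\gamma\rho$.

For a fixed surrounding sample $\ell$ is bounded, while $c_k>Q\to\infty$. By Eq.~(\ref{loop}) the drops $\bm j_k/c_k$ tend to zero, and $\bm J_\square=-Z\bm m_1^\dagger+o(1)$. Equation~(\ref{resp}) thus applies and gives
\begin{equation}
\bm m_1^\dagger=(1+Z/C_\square)^{-1}\bm m_0+o(1).
\end{equation}
We insert this in Eq.~(\ref{T}). The $o(1)$ term is multiplied by $Z$, whose average over the window (\ref{window}) is $\lesssim_M\rho$.

The rule (\ref{dec}) may be used uniformly in $\gamma^2c_\square\in(0,M]$, because $Z(1+Z/C_\square)^{-1}/(\gamma^2c_\square)$ extends to a family on $[0,M]$ that is continuous in mean. The projector averages to $2/3$, and there are three plaquettes per site. Up to negligible terms,
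\begin{equation}
\E(\bm\xi,\bm m)=2\,\bm a\cdot\bm\mu\,\Big\langle\Big(\frac1{\gamma^2c_\square|\bm\Theta|^2}+\frac1{C_\square}\Big)^{-1};\ \text{Eq.~(\ref{window})},\ \mathcal G_N\Big\rangle .
\end{equation}
A loop thus acts as a spin sink in series with the access conductance $C_\square$.

The condition $\tau^{(1)}\le Nq$ is scale invariant. Under it $c_\square$ has density $4\alpha\beta_Nc^{-4\alpha-1}$ for $c>1$, with $\beta_N\uparrow\beta$. Also $q/4\le c_\square\le q$, and $c_\square$ is independent of $\bm\Theta$, $C_\square$ and $\mathcal G_N$. For $\alpha<1/4$ the integral over $c_\square$ converges as the cutoffs are removed:
\begin{equation}
\int_0^\infty\frac{4\alpha\beta\,c^{-4\alpha-1}\,dc}{(\gamma^2|\bm\Theta|^2c)^{-1}+C_\square^{-1}}=\frac{4\pi\alpha\beta}{\sin4\pi\alpha}\,(\gamma|\bm\Theta|)^{8\alpha}\,C_\square^{1-4\alpha}.
\end{equation}
For $\alpha=1/4$ the integral runs from order $Q$ to order $M/\gamma^2$, and is $\beta_N\gamma^2|\bm\Theta|^2\ln\gamma^{-2}$ to leading order. With $\av{|\bm\Theta|^2}=12$, both cases give Eq.~(\ref{lhs}) with the $\Lambda$ of Eq.~(\ref{Lambda}). The derivation of Eq.~(\ref{main}) is now complete.

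\subsection{The role of correlations}

With SOC alone, the limit (\ref{main}) inverts to a Mittag-Leffler function,
\begin{equation}
P(t)=E_\alpha[-(t/t_s)^\alpha],\qquad t_s=(B/\Lambda)^{1/\alpha}.
\end{equation}
Its tail is $Bt^{-\alpha}/[\Lambda\Gamma(1-\alpha)]$. The algebraic decay found in Ref.~\onlinecite{HF14} thus survives correlations, but its scale changes. For $\alpha>1/4$, the amplitude is the strong collision value multiplied by $\av{C_0^{1-\alpha}}/(6\av K)$. More generally,
\begin{equation}
t_s\propto\begin{cases}\gamma^{-2T_0/T}, & T_0/4<T<T_0,\\ \gamma^{-8}\ln^{-4}(1/\gamma), & T=T_0/4,\\ \gamma^{-8}, & T<T_0/4,\end{cases}
\end{equation}
whereas Eq.~(\ref{MT}) gives the first line at all $T<T_0$. Below $T_0/4$ the strong collision approximation overestimates the lifetime by a factor of order $\gamma^{8-2T_0/T}$, which diverges as $\gamma\to0$.

The exponent has a simple origin. A carrier shuttling between two deep sites undoes each rotation on the return hop, so it must circulate around a loop to lose its spin. A plaquette depolarizes an appreciable fraction of its visitors once all four depths exceed $\gamma^{-2}$, which has probability $\gamma^{8\alpha}$. During a time $t$ the carrier explores about $t^\alpha$ sites. It meets such a plaquette when $t\sim\gamma^{-8}$.

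The derivation also covers low disorder, $\alpha>1$, in the absence of local fields. Take $\rho=1/t_0$. By Eq.~(\ref{dec}), the limit in Eq.~(\ref{trap}) becomes $s\av\tau\,\bm a\cdot(\bm e-\bm\mu)$. The generator in Eq.~(\ref{back}) is self-adjoint and nonpositive on stationary fields with weight $\tau$, so $|\dot P|\le\av\tau^{1/2}/t$. This replaces Sec.~\ref{sec:time}, and the limit is
\begin{equation}
P(t)=\exp\big(-6\av K\gamma^2t/\av\tau\big).
\end{equation}
On the ordered lattice $K=2/3$. The relaxation rate is then $\frac23\gamma^2k$, where $k=6$ is the total hopping rate, in place of the uncorrelated value $\gamma^2k$.

\section{Spin Diffusion}\label{sec:diff}

Return to $\alpha<1$, and let $X_t$ be the position of the carrier. The spin density at wave vector $\sqrt\rho\,\bm\kappa$ is the average of $e^{i\sqrt\rho\,\bm\kappa\cdot X_t}W_t$. We show that it obeys Eq.~(\ref{main}) with
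\begin{equation}\label{space}
\lambda\to\lambda+\sigma\kappa^2/B .
\end{equation}
Here $\sigma$ is the conductivity of the network,
\begin{equation}\label{sigma}
\sigma\kappa^2=\inf_\phi\sum_b\av{c_bG_b^2},\qquad G_b=\bm\kappa\cdot\bm b+\phi_y-\phi_x ,
\end{equation}
where $\bm b=y-x$ and $\phi$ is a stationary function of the depths. The choice $\phi_x^\circ=\bm\kappa\cdot(\text{root}-x)$ makes $G$ vanish inside clusters, so $\sigma$ is finite. By truncation, the infimum is approached with $\phi-\phi^\circ$ bounded.

Let $G^*$ be the limiting optimal field and $I_b=c_bG_b^*$ its current, which obeys Kirchhoff's law. On outer bonds $I$ is square integrable. Inside a cluster it is a potential flow, so it is bounded by the sum of $|I|$ over the attached outer bonds. Thus $\av{\nu|I|}<\infty$, and summation by parts gives
\begin{equation}\label{parts}
\sum_b\av{I_b(g_y-g_x)}=0\qquad\text{for stationary $g$ with }|g|\lesssim\nu .
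\end{equation}
Optimality gives $\sigma\kappa^2=\sum_b\av{I_bG_b}$ for any admissible $\phi$. Taking $g=\phi=\phi^\circ$ then shows that $\sigma\kappa^2=\sum_b\av{I_b\,\bm\kappa\cdot\bm b}$.

The wave vector multiplies each $R_{xy}$ by $e^{i\sqrt\rho\,\bm\kappa\cdot\bm b}$. Write $D'$ for the resulting difference operator, and take scalar products to be Hermitian. As test field use $\bm f=e^{i\sqrt\rho\phi}\bm\xi$, with $\phi-\phi^\circ$ bounded and finite sum in Eq.~(\ref{sigma}). Then
\begin{equation}
D'_b\bm f=e^{i\sqrt\rho\phi_x}\big[D_b\bm\xi+(1-e^{i\sqrt\rho G_b})R_b\bm\xi_y\big]=D_b\bm\xi-i\sqrt\rho\,G_b\bm a+o(\sqrt\rho).
\end{equation}
The error is measured in the norm of $\E$. It is controlled by $|\phi|\lesssim\nu$, Eq.~(\ref{cl}) and dominated convergence.

Equations~(\ref{Em})--(\ref{trap}) and Sec.~\ref{sec:time} hold as before, because the new phases have unit modulus and tend to one. The term $D_b\bm\xi$ again gives Eq.~(\ref{lhs}), since the phases do not depend on $\bm\eta_b$ and cancel around a plaquette. The new term in the balance equation is
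\begin{equation}\label{new}
i\sqrt\rho\sum_b\av{\chi_x\chi_yc_bG_b\,\bm a\cdot D_b'\bm m}.
\end{equation}
By Eq.~(\ref{Em}) we may replace $c_bG_b$ by $I_b$. The error is an arbitrarily small multiple of $\rho$ once $\phi$ is nearly optimal. Now write
\[
D'_b\bm m=(\bm m_x-\bm m_y)-(i\sqrt\rho\,\bm\kappa\cdot\bm b+\gamma\,\bm\eta_b\times)\bm m_y+O\big(\rho(1+|\bm\eta_b|^2)\big).
\]
For the first part use Eq.~(\ref{parts}) with $g=\chi\,\bm a\cdot\bm m$. Only outer bonds touching irregular clusters survive. They have probability $\lesssim\rho$ and $I$ is square integrable on outer bonds, so their contribution to the average is $o(\sqrt\rho)$. For the second part use Eq.~(\ref{dec}) and $\av{I_b\bm\eta_b}=0$. The term (\ref{new}) is therefore $\rho\sigma\kappa^2\,\bm a\cdot\bm\mu+o(\rho)$, which proves Eq.~(\ref{space}).

With SOC alone, the limiting spin profile at $t\gg t_s$ is proportional to $e^{-r/\ell_s}/r$, where
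\begin{equation}
\ell_s=\sqrt{\sigma/\Lambda}\;\propto\begin{cases}\gamma^{-1}, & T>T_0/4,\\ \gamma^{-1}\ln^{-1/2}(1/\gamma), & T=T_0/4,\\ \gamma^{-4T/T_0}, & T<T_0/4 .\end{cases}
\end{equation}
Uncorrelated theories give $\ell_s\propto1/\gamma$ with a coefficient independent of the energetic disorder.\cite{Yu,HF13} In the frozen band tail the coefficient is $(\sigma/6\av K)^{1/2}$ above $T_0/4$, and below that temperature the exponent itself depends on the disorder.

\section{Amorphous Inorganic Semiconductors}\label{sec:am}

Band-tail widths in amorphous silicon are $T_0=300$--$600$~K,\cite{HF14} so the model places the change of mechanism at 75--150~K. Below it, the sites responsible for relaxation lie about $2k_BT\ln(1/\gamma)$ beneath the top of the tail. The signature of this regime is a spin diffusion length that responds less than proportionally to a change in $1/\gamma$.

The model assumes dilute carriers, nearest-neighbor hops and rotations that are exactly reversed on the return hop. It omits variable range hopping and the phonon-dependent part of the rotation,\cite{LDK} and either could shift the threshold in a real material. The number four is the length of the shortest lattice loop. We expect the threshold to be $T_0/3$ in a network with triangles, but have not derived this.

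Equation~(\ref{main}) is a limit law at fixed $t/t_0$. We have not obtained a rate of convergence, or the limit $t\to\infty$ at fixed $\gamma$. The network averages in $B$, $\Lambda$ and $\sigma$ are defined exactly but have not been evaluated numerically.

\section{Conclusions}

We have removed the strong collision approximation from the theory of spin relaxation in an exponential band tail, in the limit of weak spin interactions. A single formula describes local fields, spin-orbit rotations and diffusion, with coefficients taken from the Miller-Abrahams network. Correlations leave $\delta g$ and hyperfine dephasing unchanged throughout the dispersive regime. They renormalize spin-orbit relaxation above $T_0/4$. Below that temperature they produce a different mechanism, in which rare loops of deep sites set both the spin lifetime and the spin diffusion length.

\end{document}
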